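# Borel summation and the exact spectrum of the ABJM quantum curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ABJM Fermi gas quantizes a mirror curve of local $\mathbb P^1\times\mathbb P^1$. Källén and Mariño argued that its perturbative quantum periods do not determine its spectrum, and they conjectured a series of instanton corrections. We prove that every energy level is the Borel sum of the series obtained from the perturbative WKB quantization condition. This holds for every Chern–Simons level $k>0$, and in the whole half-plane $\operatorname{Re}k>0$, where the energies are holomorphic and levels of equal parity never cross. We prove the same for the harmonic expansion of the generally non-Hermitian density operators of $\mathcal N=3$ necklace quivers. The main tool is a complex substitute for total positivity, based on starlike functions.

## 1. Introduction

Two questions lie behind this paper. The first is whether perturbation theory determines the spectrum of a quantum mirror curve. Källén and Mariño [1] examined it for the curve that governs ABJM theory at level $k$, with $\hbar=2\pi k$. They expanded the quantum B-period at large energy and found poles at physical values of $k$. They concluded that WKB quantization must be supplemented by instantons, and proposed a formula for these in terms of Gopakumar–Vafa invariants.

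Numerical work on related curves showed that further terms are needed [2]. The proposal then developed into the conjectural exact quantization conditions of [3, 4], and complex $\hbar$ was considered in [5]. Rigorous results include the trace class property, Weyl laws, and statements at the self-dual value of $\hbar$ [6].

Hatsuda [7] suggested a different answer. From Borel–Padé approximants for local $\mathbb F_0$, he conjectured that the small-$\hbar$ series of each level is Borel summable to the exact eigenvalue. Gu and Sulejmanpasic [8] found numerical evidence for this in all toric Fano geometries. We know of no proof for any quantum mirror curve.

The second question, raised at the end of [1], concerns $\mathcal N=3$ Chern–Simons–matter theories. Their Fermi gas operators [9] are in general not Hermitian, so even the simplicity of the eigenvalues and their analytic dependence on $k$ are not evident.

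Here we prove Borel summability to the exact eigenvalue for the operator of [1] and for all necklace quivers. There is no restriction on the quantum number, and the Laplace integral converges for every $k$ with positive real part. For ABJM theory, the perturbative quantum period therefore determines the whole spectrum, with no instanton input.

The difficulty is global. To get convergence for all $k>0$, we exclude branch points of the eigenvalues throughout a half-plane. For the anharmonic oscillator this was done by following the zeros of solutions of a differential equation [10], a method we do not have here. We construct instead a class of finite-dimensional spaces of holomorphic functions that the density operator preserves. For one-dimensional spaces, the invariance is a form of the classical theorem that Bernardi's integral operator preserves starlike functions [11], and our boundary argument extends Jack's lemma [12]. We then pass from zero-free determinants to analytic eigenvalues, following the idea of Yang and Lee [13]. Rugh's complex cones [14] are a related tool for the leading eigenvalue.

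Section 2 defines the operators. Section 3 states and proves the main theorem, and Section 4 applies it to the gauge theories. Section 5 lists open problems. Two appendices contain the estimates on the perturbative series and its identification with the WKB series.

## 2. The spectral problem

The energies $E_n$ of the ABJM Fermi gas are defined by the eigenvalues $e^{-E_n}$ of the kernel

$$
\rho(x_1,x_2)=\frac1{2\pi k}\,\frac{(2\cosh\frac{x_1}2)^{-1/2}\,(2\cosh\frac{x_2}2)^{-1/2}}{2\cosh\frac{x_1-x_2}{2k}} . \tag{2.1}
$$

This kernel has the same non-zero eigenvalues as $(2\cosh\frac x2)^{-1}(2\cosh\frac p2)^{-1}$, where $[x,p]=i\hbar$. The associated quantum curve is [1]

$$
\psi\big(x+\tfrac{i\hbar}2\big)+\psi\big(x-\tfrac{i\hbar}2\big)=\frac{e^{E}}{2\cosh\frac x2}\,\psi(x). \tag{2.2}
$$

To allow complex $\hbar$, write $x=\sqrt\hbar X$ and $p=\sqrt\hbar P$, with $[X,P]=i$ on $L^2(\mathbb R)$. We study the family

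$$
R(\hbar)=f(\sqrt\hbar\,\ell_1)\cdots f(\sqrt\hbar\,\ell_r),\qquad f(u)=\frac1{\cosh(u/2)}, \tag{2.3}
$$

where the $\ell_a$ are non-zero real linear forms in $X,P$, not all proportional. We write its eigenvalues as $2^re^{-E}$. ABJM theory is the case $r=2$, $\ell_1=X$, $\ell_2=P$.

The product formula for the hyperbolic cosine gives

$$
f(\sqrt\hbar\,\ell)=\prod_{j\ge0}\Big(1+\frac{\hbar\,\ell^2}{\pi^2(2j+1)^2}\Big)^{-1}. \tag{2.4}
$$

Hence $R(\hbar)$ is a holomorphic family of injective contractions on the half-plane $\operatorname{Re}\hbar>0$. It is compact, because two adjacent factors with non-proportional forms have a Hilbert–Schmidt product. It preserves the subspaces $\mathcal H_\epsilon$ of parity $(-1)^\epsilon$, $\epsilon=0,1$.

At small $\hbar$ we have $R=1-\frac\hbar8\sum_a\ell_a^2+\cdots$. After a real linear canonical transformation,

$$
\tfrac18\sum_a\ell_a^2=\omega H_0,\qquad H_0=\tfrac12(X^2+P^2),\qquad \omega>0 .
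$$

For ABJM theory, $\omega=1/4$. All Taylor coefficients of $R$ are polynomials in $X,P$, and $H_0$ has simple spectrum. Rayleigh–Schrödinger theory around the $n$-th Hermite function therefore gives a unique formal energy

$$
E_n^{\rm p}=\sum_{j\ge0}E_{n,j}\hbar^j=r\log2+\omega\big(n+\tfrac12\big)\hbar+\cdots . \tag{2.5}
$$

## 3. The exact WKB spectrum

### 3.1 Perturbative WKB quantization

For ABJM theory, let ${\rm vol}_{\rm p}(E;\hbar)$ be the all-orders WKB period of (2.2) around its two real turning points. The perturbative quantization condition of [1] is

$$
{\rm vol}_{\rm p}(E;\hbar)=2\pi\hbar\big(n+\tfrac12\big). \tag{3.1}
$$

It has a unique formal solution $E=2\log2+O(\hbar)$. Appendix B shows that this solution is (2.5).

**Theorem.** *Let $R(\hbar)$ be any operator of the form (2.3).*

*(a) For $\operatorname{Re}\hbar>0$, the operator has infinitely many non-zero eigenvalues on each $\mathcal H_\epsilon$. They are algebraically simple and have distinct moduli. List them by decreasing modulus as $2^re^{-E_n}$, $n=\epsilon,\epsilon+2,\dots$. Then each $E_n(\hbar)$, with the branch that tends to $r\log 2$ as $\hbar\to0$, is holomorphic in the half-plane, and*

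$$
r\log2<\operatorname{Re}E_n<\operatorname{Re}E_{n+2}.
$$

*(b) For every $n$, the Borel transform $\mathcal B_n(s)=\sum_jE_{n,j}s^j/j!$ converges near $s=0$. It continues analytically to a strip around the positive axis and is $O(e^{\delta s})$ on that axis for every $\delta>0$. Moreover,*

$$
E_n(\hbar)=\frac1\hbar\int_0^\infty e^{-s/\hbar}\,\mathcal B_n(s)\,ds\qquad\text{for all }\operatorname{Re}\hbar>0 . \tag{3.2}
$$

For the proof we fix $\epsilon$ and an integer $m\ge1$, and set

$$
w=\epsilon+\tfrac12,\qquad \kappa=w+m-1 .
$$

Constants $C$ may depend on $\epsilon$, $m$ and the $\ell_a$, and may grow from line to line. They do not depend on $\hbar$ or on the integers $N,M$ introduced below.

### 3.2 Starlike subspaces

Put $\tau_j=(\Gamma(j+w)/j!)^{1/2}$. The functions

$$
e_j=\tau_j^{-1}X^\epsilon L_j^{(w-1)}(X^2)\,e^{-X^2/2}
$$

are, up to sign, the Hermite functions of level $2j+\epsilon$. We represent $\psi\in\mathcal H_\epsilon$ by a holomorphic function on the unit disc,

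$$
\Psi(\zeta)=\sum_{j\ge0}\tau_j\langle e_j,\psi\rangle\zeta^j=(1-\zeta)^{-w}\int_{\mathbb R}X^\epsilon\exp\Big(-\frac{1+\zeta}{1-\zeta}\,\frac{X^2}2\Big)\psi(X)\,dX .
$$

The second equality is the generating function of the Laguerre polynomials. This is the standard disc model of the metaplectic representation.

The series shows that $H_0$ acts as $2\zeta\partial_\zeta+w$, so rotations of phase space rotate the disc. The integral shows that dilations of $X$ act by

$$
\Psi\mapsto (g')^{w/2}\,\Psi\circ g, \tag{3.3}
$$

where $g$ is an automorphism of the disc. Any positive definite real quadratic form $q(X,P)$ is conjugate, by rotations and dilations, to a positive multiple of $H_0$.

Let $V$ be an $m$-dimensional space of functions holomorphic near the closed disc, with basis $\Psi_1,\dots,\Psi_m$. Define

$$
F_V(\zeta_1,\dots,\zeta_m)=\frac{\det\big(\Psi_i(\zeta_j)\big)}{\prod_{i<j}(\zeta_j-\zeta_i)},\qquad
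G_V=\operatorname{Re}\frac{\zeta_1\partial_1F_V}{F_V}+\frac\kappa2 .
$$

The function $F_V$ is symmetric and holomorphic. We call $V$ **starlike** if $F_V\ne0$ and $G_V>0$ on the closed polydisc. This is an open condition. Since $G_V$ is pluriharmonic, it suffices to check its positivity on the torus $|\zeta_j|=1$.

We need three properties.

**(i) Interpolation.** $F_V$ is the determinant of the divided differences $\Psi_i[\zeta_1,\dots,\zeta_j]$. It therefore vanishes exactly when a non-zero element of $V$ vanishes at $\zeta_1,\dots,\zeta_m$, counted with multiplicity. For $a=(a_2,\dots,a_m)$, the function

$$
F_V(\zeta,a)\prod_{j=2}^m(\zeta-a_j)
$$

belongs to $V$. If $F_V$ has no zeros, this function spans the elements of $V$ that vanish at $a$. Otherwise a combination of two of them would have an $m$-th zero.

**(ii) Distortion.** If $V$ is starlike, then in the open polydisc

$$
2^{-m\kappa}\le\Big|\frac{F_V(\zeta)}{F_V(0)}\Big|\le\prod_j(1-|\zeta_j|)^{-\kappa}. \tag{3.4}
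$$

Indeed, $2G_V/\kappa$ is a positive harmonic function of $\zeta_1$, equal to $1$ at $\zeta_1=0$. With $\varrho=|\zeta_1|$, Harnack's inequality gives

$$
-\frac\kappa{1+\varrho}\le\partial_\varrho\log|F_V|\le\frac\kappa{1-\varrho}.
$$

Integrating in one variable at a time gives (3.4).

**(iii) Invariance.** The maps (3.3) preserve starlike spaces. We have $g(\zeta_j)-g(\zeta_i)=(\zeta_j-\zeta_i)\sqrt{g'(\zeta_i)g'(\zeta_j)}$, so $F_V$ transforms like $\Psi$ in each variable, with $w$ replaced by $\kappa$. On the circle, $\zeta g'/g=1+\operatorname{Re}(\zeta g''/g')=|g'|$. Thus on the torus $G_V$ becomes $|g'(\zeta_1)|\,G_V\circ g$.

The next lemma is the main step.

**Lemma 1.** *Let $V$ be starlike, let $q$ be a positive definite real quadratic form, and let $\operatorname{Re}c>0$. Then $(1+cq)^{-1}V$ is starlike.*

*Proof.* By (iii) we may take $q=H_0$. For $0\le s\le1$ put $V_s=(1+scH_0)^{-1}V$. The resolvent multiplies the $j$-th Taylor coefficient by $(1+sc(2j+w))^{-1}$, which is non-zero and has modulus at most one. So $V_s$ is a continuous family of $m$-dimensional spaces of functions on a fixed disc of radius greater than one.

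Suppose that $s>0$ is the first value at which $V_s$ is not starlike, and write $F=F_{V_s}$. The bounds (3.4) hold for $F$ by continuity, after multiplication by $|F(0)|$. Since $F\not\equiv0$, the upper bound gives $F(0)\neq0$. The lower bound then shows that $F$ has no zeros on the closed polydisc. Hence $G_{V_s}\ge0$, and $G_{V_s}$ vanishes at a point $(\zeta_1,a)$ of the torus.

Put

$$
Y(\zeta)=\frac{\zeta\,\partial_\zeta F(\zeta,a)}{F(\zeta,a)}+\frac\kappa2 .
$$

Then $\operatorname{Re}Y\ge0$ on the closed disc and $\operatorname{Re}Y(\zeta_1)=0$. Let $\gamma=1/(2sc)$ and $\beta=\operatorname{Re}\gamma>0$. By (i), the function $\Psi=F(\zeta,a)\prod_j(\zeta-a_j)$ lies in $V_s$. Therefore $\Phi=(\gamma+\frac w2+\zeta\partial_\zeta)\Psi$ lies in $V$. Explicitly,

$$
\Phi=Q\Psi,\qquad Q=\gamma+Y+\frac12\sum_{j=2}^m\frac{\zeta+a_j}{\zeta-a_j}.
$$

*The zeros of $\Phi$.* Let $\alpha_1,\dots,\alpha_d$ be the distinct values among the $a_j$. They are simple poles of $Q$. The real part of $(\zeta+a_j)/(\zeta-a_j)$ is zero on the unit circle and positive outside it. Consequently, for small $\delta$, we have $\operatorname{Re}Q>0$ on $1\le|\zeta|\le1+\delta$ away from the poles. By the argument principle on $|\zeta|=1+\delta$, the function $Q$ has exactly $d$ zeros $b_1,\dots,b_d$ inside that circle. All of them lie in the open unit disc. Thus

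$$
U=Q\prod_{i=1}^d\frac{\zeta-\alpha_i}{\zeta-b_i}
$$

is holomorphic and zero-free near the closed disc.

Let $a'$ be obtained from $a$ by replacing one copy of each $\alpha_i$ with $b_i$. Then $\Phi=F(\zeta,a)\,U\prod_j(\zeta-a_j')$. Applying (i) to the starlike space $V$, we find that $F_V(\zeta,a')$ is a constant multiple of $F(\zeta,a)U(\zeta)$. Since $\operatorname{Re}Y(\zeta_1)=0$,

$$
0<G_V(\zeta_1,a')=\operatorname{Re}\frac{\zeta_1U'(\zeta_1)}{U(\zeta_1)}=\partial_\theta\arg U\big|_{\zeta_1}, \tag{3.5}
$$

where $\zeta=e^{i\theta}$.

*The opposite inequality.* The function

$$
\sigma=\Big(1-\frac{2\beta}Q\Big)\prod_{i=1}^d\frac{\zeta-b_i}{1-\bar b_i\zeta}
$$

is holomorphic near the closed disc. On the circle we have $\operatorname{Re}Q\ge\beta$, so $|\sigma|\le1$ there and hence in the disc. Also $Q-2\beta=-\bar Q+2\operatorname{Re}Y$ on the circle, which gives

$$
\sigma=-\Big(\prod_i(-\alpha_i)\Big)\frac{\bar U}{U}+\frac{2\operatorname{Re}Y}{U}\prod_i\frac{\zeta-\alpha_i}{1-\bar b_i\zeta},\qquad|\zeta|=1 .
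$$

By continuity this identity also holds at the $\alpha_i$, so it covers the case where $\zeta_1$ is one of them.

The last term vanishes to second order in $\theta$ at $\zeta_1$, because $\operatorname{Re}Y$ has a minimum equal to zero there. Hence $|\sigma(\zeta_1)|=1$, and $\partial_\theta\arg\sigma=-2\,\partial_\theta\arg U$ at $\zeta_1$. By the Cauchy–Riemann equations, $\partial_\theta\arg\sigma$ is the outward derivative of $\log|\sigma|$. This derivative is non-negative at a maximum of $|\sigma|$. So $\partial_\theta\arg U\le0$ at $\zeta_1$, contradicting (3.5). ∎

### 3.3 A bound on minors

We now pass to $m$ fermions of parity $\epsilon$. For $I=(i_1<\dots<i_m)$, write $e_I=e_{i_1}\wedge\dots\wedge e_{i_m}$ and $|I|=\sum_l i_l$. Set

$$
\Omega=e_0\wedge\dots\wedge e_{m-1},\qquad B=\wedge^mR(\hbar),\qquad d_N=\langle\Omega,B^N\Omega\rangle .
$$

Let $K$ be the sum of the $m$ one-particle operators $H_0$ on $L^2(\mathbb R^m)$.

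**Proposition 2.** *There are an integer $\nu\ge1$ and constants $C$, $C_{IJ}$ such that, with $\|D\|_*=\|K^\nu D\|$,*

$$
|\langle\Omega,B^ND\rangle|\le C\|D\|_*\,|d_N|,\qquad|\langle e_I,B^Ne_J\rangle|\le C_{IJ}\,|d_N| \tag{3.6}
$$

*for all $N\ge0$, $\operatorname{Re}\hbar>0$ and $D\in\wedge^m\mathcal H_\epsilon$. In particular, $d_N$ has no zeros in the half-plane.*

*Proof.* Let $A$ be a finite product of resolvents of the kind in Lemma 1, and put $\hat A=\wedge^mA$. Call $\Theta$ admissible if it is the wedge of a basis of a starlike space $V$ of polynomials. The vector $\Omega$ is admissible, since its $F_V$ is constant.

For admissible $\Theta$, Lemma 1 shows that $AV$ is starlike. By the Cauchy–Binet formula,

$$
F_{AV}(\zeta)\prod_{i<j}(\zeta_j-\zeta_i)=\sum_I\tau_{i_1}\cdots\tau_{i_m}\langle e_I,\hat A\Theta\rangle\det\big(\zeta_j^{\,i_l}\big).
$$

In particular, $F_{AV}(0)=\tau_0\cdots\tau_{m-1}\langle\Omega,\hat A\Theta\rangle$. Apply (3.4) and Cauchy's estimate on the torus of radius $1-1/(|I|+2)$. Since $1/\tau_j$ grows at most polynomially, we get

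$$
|\langle e_I,\hat A\Theta\rangle|\le C(1+|I|)^C\,|\langle\Omega,\hat A\Theta\rangle|, \tag{3.7}
$$

with $C$ independent of $A$.

The adjoint of $A$ is a product of the same kind. Applying (3.7) to it, with $\Theta=\Omega$, gives

$$
|\langle\Omega,\hat Ae_J\rangle|\le C(1+|J|)^C\,|\langle\Omega,\hat A\Omega\rangle|. \tag{3.8}
$$

By openness, for small $\delta$ the $2^m$ vectors $\bigwedge_{l}(e_{l-1}+\delta_le_{j_l})$ with $\delta_l\in\{0,\delta\}$ are admissible. By multilinearity, $e_J$ is a linear combination of them. Applying (3.7) to each, and then (3.8), gives

$$
|\langle e_I,\hat Ae_J\rangle|\le C_{IJ}\,|\langle\Omega,\hat A\Omega\rangle|. \tag{3.9}
$$

Both (3.8) and (3.9) survive strong limits of $A$. The operator $R^N$ is such a limit. To see this, truncate (2.4), replace $\ell^2$ by $\ell^2+\delta H_0$, and let $\delta\to0$. The resolvents converge strongly because the Schwartz space is a common core, and all the factors are contractions.

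The first bound in (3.6) now follows from (3.8) by the Cauchy–Schwarz inequality, for $\nu$ large. The second is (3.9). If $d_N$ vanished, all $m\times m$ minors of $R^N$ would vanish, which is impossible for an injective operator. ∎

### 3.4 Absence of level crossing

On $\wedge^m\mathcal H_\epsilon$, the vector $\Omega$ is the non-degenerate ground state of $K$, with eigenvalue $k_m=m(m-1)+mw$. Perturbation theory gives a formal eigenvector $\sum_jD_j\hbar^j$ of $B$, with $D_0=\Omega$ and $\langle\Omega,D_j\rangle=0$ for $j\ge1$. By uniqueness it is proportional to the wedge of the one-particle formal eigenvectors. Its eigenvalue is therefore

$$
\Lambda^{\rm p}=\sum_j\Lambda_j\hbar^j=\prod_{l=0}^{m-1}2^re^{-E^{\rm p}_{2l+\epsilon}}=1-\omega k_m\hbar+\cdots .
$$

Denote the truncations at order $\hbar^M$ by $D^{[M]}$ and $\Lambda^{[M]}$. The following estimates are proved in Appendix A.

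**Lemma 3.** *For $j\ge1$ we have $|\Lambda_j|+\|D_j\|_*\le(Cj)^j$. For $M\ge1$, $\operatorname{Re}\hbar>0$ and $|\hbar|\le1/(CM)$,*

$$
\|(B-\Lambda^{[M]})D^{[M]}\|_*\le(CM|\hbar|)^{M+1}.
$$

Put $y_N=\langle\Omega,B^ND^{[M]}\rangle$. After enlarging $C$, the norm $\|D^{[M]}-\Omega\|_*$ is as small as we like in this range of $\hbar$. The first bound in (3.6) then gives

$$
\tfrac12|d_N|\le|y_N|\le2|d_N|,\qquad\Big|\frac{y_{N+1}}{y_N}-\Lambda^{[M]}\Big|\le(CM|\hbar|)^{M+1} \tag{3.10}
$$

for all $N$.

Let $\mu_0,\mu_1,\dots$ be the eigenvalues of $R$ on $\mathcal H_\epsilon$, listed by decreasing modulus with algebraic multiplicity, and completed by zeros if necessary. The spectral radius of $B$ is $r_m=|\mu_0\cdots\mu_{m-1}|$, and we put $r_0=1$. Throughout the half-plane,

$$
r_m=\limsup_{N\to\infty}|d_N|^{1/N}. \tag{3.11}
$$

The right side is clearly at most $r_m$. Conversely, if $r_m>0$, the resolvent of the compact operator $B$ has a pole of modulus $r_m$. This pole appears in some matrix element, so $\limsup_N|\langle e_I,B^Ne_J\rangle|^{1/N}=r_m$ for some $I,J$. The second bound in (3.6) completes the proof of (3.11).

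Taking $M=1$ in (3.10) gives $r_m=|1-\omega k_m\hbar|+O(|\hbar|^2)$. Using this for $m-1$, $m$ and $m+1$,

$$
\Big|\frac{\mu_m}{\mu_{m-1}}\Big|=\frac{r_{m+1}r_{m-1}}{r_m^2}=1-2\omega\operatorname{Re}\hbar+O(|\hbar|^2).
$$

So there is a non-empty open set $W$ on which $|\mu_m|<|\mu_{m-1}|$.

Wherever this inequality holds, $\Lambda=\mu_0\cdots\mu_{m-1}$ is a simple and strictly dominant eigenvalue of $B$. Then $\Lambda^{-N}B^N$ converges to a non-zero projection. By (3.6), its $\Omega,\Omega$ matrix element cannot vanish. Thus

$$
\lim_{N\to\infty}\Lambda^{-N}d_N\ \text{ exists and is not zero.} \tag{3.12}
$$

By Proposition 2, the functions $u_N=N^{-1}\log|d_N|$ are harmonic in the half-plane, and they are non-positive. They converge on $W$ by (3.12). By Harnack's principle they form a normal family. All subsequential limits agree on $W$, and therefore everywhere. So $u_N$ converges to a harmonic function, which is $\log r_m$ by (3.11).

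This holds for every $m$. Hence no $\mu_m$ vanishes, and

$$
\log|\mu_m/\mu_{m-1}|=\log r_{m+1}-2\log r_m+\log r_{m-1}
$$

is harmonic. It is non-positive everywhere and negative on $W$. By the maximum principle it is negative everywhere.

The eigenvalues are therefore simple, holomorphic and zero-free in the half-plane, and they have holomorphic logarithms. The same maximum principle gives $|\mu_0|<1$. Letting $N\to\infty$ in (3.10), with (3.12), we also obtain

$$
|\Lambda(\hbar)-\Lambda^{[M]}(\hbar)|\le(CM|\hbar|)^{M+1},\qquad\operatorname{Re}\hbar>0,\quad|\hbar|\le\frac1{CM}. \tag{3.13}
$$

In particular each $\mu_j$ tends to $1$ as $\hbar\to0$, which fixes the branches. This proves part (a).

### 3.5 Borel summation

We use the following result.

**Nevanlinna–Sokal theorem** [15]. *Let $\varphi$ be holomorphic in the disc $\mathcal D_L=\{\operatorname{Re}(1/\hbar)>1/L\}$. Suppose that there, for all $M\ge0$,*

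$$
\Big|\varphi(\hbar)-\sum_{j<M}\varphi_j\hbar^j\Big|\le A\,S^MM!\,|\hbar|^M .
$$

*Then $\sum_j\varphi_js^j/j!$ converges for $|s|<1/S$ and continues analytically to the points within distance $1/S$ of the positive axis. It is $O(e^{s/L})$ on that axis, and its Laplace transform, as in (3.2), equals $\varphi$ on $\mathcal D_L$.*

Take $\varphi=-\log\Lambda$, and let $\varphi_j$ be the coefficients of $-\log\Lambda^{\rm p}$. By Lemma 3, the polynomial $\Lambda^{[M]}$ is within $1/4$ of $1$ on the full disc $|\hbar|\le1/(CM)$. So $-\log\Lambda^{[M]}$ is holomorphic and bounded by $1$ there. Its Taylor coefficients up to order $M$ are the $\varphi_j$.

Cauchy's estimates and (3.13) now give, with a larger $C$,

$$
|\varphi_j|\le(CM)^j\quad(j\le M),\qquad\Big|\varphi-\sum_{j\le M}\varphi_j\hbar^j\Big|\le(CM|\hbar|)^{M+1},
$$

for $\operatorname{Re}\hbar>0$ and $CM|\hbar|\le1$.

Fix any $L>0$. By part (a), $\varphi$ is holomorphic on the closure of $\mathcal D_L$ minus the origin, and it tends to zero at the origin. It is therefore bounded on $\mathcal D_L$. At points of $\mathcal D_L$ where $CM|\hbar|\ge1$, a term-by-term estimate bounds the remainder by

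$$
\Big(\sup_{\mathcal D_L}|\varphi|+M\Big)(CM|\hbar|)^{M+1}.
$$

Since $M^{M+1}\le e^{M+1}(M+1)!$, the hypothesis of the Nevanlinna–Sokal theorem holds on $\mathcal D_L$ for every $L$. These discs exhaust the half-plane.

Finally, $E_{2m-2+\epsilon}-r\log2$ is the difference of the functions $\varphi$ for $m$ and for $m-1$ particles, where $\varphi=0$ for no particles. The same holds for their formal series. This proves part (b). ∎

## 4. ABJM theory and necklace quivers

For ABJM theory with real $k>0$, our labels agree with the usual ordering of the levels. We use the classical total positivity argument. Cauchy's determinant formula shows that $\det\rho(x_i,y_j)>0$ when the $x_i$ and the $y_j$ are increasing. By the Perron–Frobenius theorem for positive kernels, the largest eigenvalue of every exterior power of $\rho$ is simple. All eigenvalues of $\rho$ are therefore simple. So the continuous functions $E_n(k)$ never meet, and they keep the order that (2.5) gives them at small $k$. Together with Appendix B, this yields the following.

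**Corollary.** *For every $k>0$ and every $n\ge0$, the $n$-th energy level of the kernel (2.1) is the Borel sum of the formal solution of the perturbative quantization condition (3.1).*

The perturbative period thus also determines the grand potential $\sum_n\log(1+e^{\mu-E_n})$ and all the partition functions $Z(N,k)$.

In [1], the conjectured quantization condition led to a correction of order $e^{-\mathrm{const}/k}$ to each level. The corollary shows that no such term has to be added to the Borel sum. This does not conflict with the cancellation of poles found there. That calculation sums over $\hbar$ at each order in $e^{-2E}$, whereas (3.2) sums at fixed quantum number. Hatsuda [7] already pointed out that the order of the two expansions matters.

Part (a) also gives inequalities at finite $k$. The functions $E_n-2\log2$ and $E_{n+2}-E_n$ map the right half of the $k$-plane into itself, and they are real on the positive axis. By the Schwarz–Pick lemma, any such function satisfies $k|\phi'(k)|\le\phi(k)$ for $k>0$. Hence $\phi/k$ is non-increasing, and (2.5) gives

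$$
E_n(k)\le2\log2+\frac{(2n+1)\pi k}4,\qquad E_{n+2}(k)-E_n(k)\le\pi k .
$$

Now consider an $\mathcal N=3$ necklace quiver with equal ranks, levels $n_ak$ satisfying $\sum_an_a=0$, and $N_{f,a}$ fundamentals at node $a$. Its density operator [9] is the ordered product

$$
\prod_a\frac{e^{in_ax^2/2\hbar}}{(2\cosh\frac x2)^{N_{f,a}}}\,\frac1{2\cosh\frac p2}
=\prod_a\frac1{(2\cosh\frac x2)^{N_{f,a}}}\,\frac1{2\cosh\frac{p-(n_1+\dots+n_a)x}2}.
$$

The equality follows by moving the Gaussian factors to the right, where they cancel. The result has the form $2^{-r}R(\hbar)$ as soon as one level or one flavour number is non-zero. So the theorem applies to all these theories, whether or not the operator is Hermitian.

## 5. Conclusions and open problems

The spectral problem of [1] is solved exactly by Borel summation of its perturbative WKB levels, for all quantum numbers and throughout $\operatorname{Re}k>0$. The analogous statement holds for the harmonic expansion of necklace quivers.

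We have not derived the large-energy instanton series of [1, 3, 4]. It would be interesting to see how the Gopakumar–Vafa invariants arise from (3.2) at large $n$. Locating the singularities of $\mathcal B_n$ away from the positive axis is a natural first step.

Our proof also does not cover the operators tested numerically in [7, 8], such as $e^x+e^{-x}+e^p+e^{-p}$. The known kernels of their inverses involve quantum dilogarithms, which have zeros as well as poles, so the factorization (2.4) is not available. Finding a replacement for Lemma 1 in those cases remains open.

## Appendix A. Estimates on the perturbative series

Here we prove Lemma 3. On $L^2(\mathbb R^m)$, the operator $B$ is a product $f_1\cdots f_{rm}$ of factors $f_a=f(\sqrt\hbar\,\ell_a)$. The $\ell_a$ now run over the forms of all $m$ particles. Write $\sum_iB_i\hbar^i$ for its formal Taylor series, so that $B_1=-\omega K$.

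The Taylor coefficients of $f$ are absolutely summable. Hence $B_i$ is a combination of products of $2i$ creation and annihilation operators, with total absolute coefficient at most $C^i$. Each such product shifts $K$ by a fixed amount, of size at most $2i$. Therefore

$$
\|B_iD\|\le C^i\,\|(K+2i)^iD\|. \tag{A.1}
$$

**The coefficients.** For $j\ge1$, the perturbative recursion is

$$
\omega(K-k_m)D_j=\sum_{i=2}^{j+1}(B_i-\Lambda_i)D_{j+1-i},\qquad
\Lambda_{j+1}=\sum_{i=2}^{j+1}\langle\Omega,B_iD_{j+1-i}\rangle .
$$

By induction, $D_j$ lies in the spectral subspace $K\le k_m+4j$. Fix $M$. For $j\le M$ and $2\le i\le M+1$, (A.1) gives

$$
\|B_iD_j\|\le(CM)^{i-1}\|KD_j\| .
$$

On the orthogonal complement of $\Omega$ in $\wedge^m\mathcal H_\epsilon$ we have $\|KD\|\le C\|(K-k_m)D\|$.

Put $z_0=\|K\Omega\|$ and $z_j=\|KD_j\|+|\Lambda_{j+1}|$ for $j\ge1$. Projecting the first equation of the recursion on this complement, we find

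$$
z_j\le C\sum_{l=1}^j(CM)^lz_{j-l}+C\sum_{l=1}^{j-1}z_lz_{j-l},\qquad1\le j\le M .
$$

So $z_j/M^j$ is bounded by the $j$-th Taylor coefficient of the solution of

$$
z(s)=\frac{C^2s}{1-Cs}\,\big(z_0+z(s)\big)+Cz(s)^2,\qquad z(0)=0 .
$$

This solution does not depend on $M$, and it is analytic near $s=0$ by the implicit function theorem. Hence $z_j\le(CM)^j$. Taking $M=j$ and using $\|D_j\|_*\le(Cj)^\nu\|D_j\|$ proves the first claim.

**The remainder.** Write $f(u)=\sum_jc_ju^{2j}$ and

$$
g_J(u)=u^{-2J}\Big(f(u)-\sum_{j<J}c_ju^{2j}\Big),\qquad J\ge0 .
$$

These functions are bounded, uniformly in $J$, within distance $1$ of the double sector $\operatorname{Re}u^2\ge0$. For $|u|\le1$ this follows from the Taylor series. For $|u|\ge1$ it follows from the definition, since $f$ is bounded on that set.

By Cauchy's estimates, each derivative of $g_J(\sqrt\hbar\,y)$ in the real variable $y$ is bounded uniformly in $J$ and in $|\hbar|\le1$, $\operatorname{Re}\hbar>0$. The norm $\|\cdot\|_*$ is equivalent to the sum of the norms obtained by applying all monomials of degree at most $2\nu$ in positions and momenta. Commuting these monomials through $g_J(\sqrt\hbar\,\ell_a)$ produces only such derivatives. The operators $g_J(\sqrt\hbar\,\ell_a)$, including $f_a$, are thus uniformly bounded for $\|\cdot\|_*$.

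Let $T_{a,j}$ be the coefficient of $\hbar^j$ in $f_{a+1}\cdots f_{rm}$. Expanding the factors one at a time, from the right, gives

$$
B-\sum_{i<J}\hbar^iB_i=\hbar^J\sum_{a=1}^{rm}\sum_{j<J}f_1\cdots f_{a-1}\,g_{J-j}(\sqrt\hbar\,\ell_a)\,\ell_a^{2(J-j)}\,T_{a,j}.
$$

The polynomial $\ell_a^{2(J-j)}T_{a,j}$ has degree $2J$ and obeys a bound like (A.1). Therefore, for $l\le M$ and $1\le J\le M+1$,

$$
\Big\|\Big(B-\sum_{i<J}\hbar^iB_i\Big)D_l\Big\|_*\le|\hbar|^J(CM)^{J+\nu}\|D_l\|. \tag{A.2}
$$

The formal eigenvalue equation cancels all terms of order at most $M$, leaving

$$
(B-\Lambda^{[M]})D^{[M]}=\sum_{l\le M}\hbar^l\Big(B-\sum_{i\le M-l}\hbar^iB_i\Big)D_l-\sum_{\substack{i,l\le M\\ i+l>M}}\hbar^{i+l}\Lambda_iD_l .
$$

Apply (A.2) to the first sum and the coefficient bounds to both. For $CM|\hbar|\le1$, the norm is at most a fixed polynomial in $M$ times $(CM|\hbar|)^{M+1}$. Enlarging $C$ absorbs the polynomial. ∎

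## Appendix B. The WKB series and the harmonic expansion

We show that (2.5) solves (3.1) for ABJM theory, by a formal version of Dunham's argument [16]. Substituting $\psi=\exp(\hbar^{-1}\int y\,dx)$ in (2.2) gives

$$
\log\Big[\frac12\sum_\pm\exp\sum_{l\ge0}\Big(\pm\frac i2\Big)^{l+1}\frac{\hbar^l\,\partial_x^ly}{(l+1)!}\Big]=E-2\log2-\log\cosh\frac x2 . \tag{B.1}
$$

The WKB solution $y=\sum_j\hbar^jy_j$ begins with

$$
\cos\frac{y_0}2=\frac{e^E}{4\cosh(x/2)},\qquad y_1=-\frac12\,\partial_x\log\sin\frac{y_0}2 .
$$

For $E$ near $2\log2$, the B-cycle is a small fixed circle around $x=0$. On it we take the branch $y_0\approx-x$. The term $y_1$ contributes $-\pi\hbar$ to $-i\oint y\,dx$, which is the Maslov term. The remaining terms define ${\rm vol}_{\rm p}$. Thus (3.1) reads

$$
\oint y\,dx=2\pi i\,n\hbar. \tag{B.2}
$$

The classical period is $8\pi(E-2\log2)+\cdots$, so (B.2) has a unique formal solution with $E=2\log2+O(\hbar)$.

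Now set $E=E_n^{\rm p}$. Give $x$ and $y$ weight one, and give $\hbar$ weight two. Then (B.1) takes the form

$$
y^2+\hbar y'-x^2+8E_{n,1}\hbar=\text{terms of even weight at least four.}
$$

It has a solution

$$
y=\sum_{a,b\ge0}c_{ab}\,x^{1+2a}\,(\hbar/x^2)^b,\qquad c_{00}=-1 . \tag{B.3}
$$

Indeed, after division by $x^2$ the equation expresses each $2c_{ab}$ through coefficients with smaller $a+b$. Ordered by powers of $\hbar$, (B.3) is the WKB solution at $E=E_n^{\rm p}$, because that solution is determined by its leading term.

In the variable $X=x/\sqrt\hbar$, the same series is $\sqrt\hbar\sum_a\hbar^av_a(X)$, where the $v_a$ are Laurent series in $1/X$ and $v_0=-X+O(1/X)$. A solution of this form is unique. The equation $v_0^2+v_0'=X^2-8E_{n,1}$ fixes $v_0$, and at each higher order the linear map $v\mapsto2v_0v+v'$ is injective.

On the other hand, the formal eigenvector of $R$, multiplied by $\cosh(x/2)$, solves (2.2). It has the form $e^{-X^2/2}\sum_j\hbar^j\pi_j(X)$, where the $\pi_j$ are polynomials and $\pi_0$ has degree $n$. The corresponding $y$ is

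$$
\sqrt\hbar\,\Big(-X+\frac{\pi_0'}{\pi_0}+\sum_{j\ge1}\hbar^j\,\frac{d}{dX}(\text{a rational function})\Big).
$$

By uniqueness, its expansion at $X=\infty$ is (B.3). Derivatives of rational functions contain no $1/X$ term, so the total $1/X$ term is $n\sqrt\hbar/X=n\hbar/x$. This is (B.2). ∎
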